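\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\gtr}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\calF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\ash}{\operatorname{arsinh}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Decay estimates without loss]{Decay estimates without loss for the Schr\"odinger evolution on asymptotically conic surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent In the Euclidean plane, solutions of the Schr\"odinger equation obey
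\begin{equation}\label{disp}
\|e^{it\Delta}f\|_\infty\les |t|^{-1}\|f\|_1 ,
\end{equation}
and the global Strichartz estimates follow from this bound, see Keel-Tao~\cite{KT}. In this paper we find all surfaces of revolution with two asymptotically conic ends on which \eqref{disp} holds for all data and all times. Every such surface has a closed geodesic. Nevertheless, \eqref{disp} holds on many of them, including the one-sheeted hyperboloid and the catenoid.

The problem goes back to Schlag-Soffer-Staubach~\cite{SSS0}, \cite{SSS1}, who proved \eqref{disp} for rotation invariant data. In \cite{SSS2} they treated data with a fixed angular momentum $n$. The constants $C(n)$ given by that proof grow faster than exponentially, and their true size was left open. For general data, \cite{SSS0} anticipates a loss of angular derivatives caused by the closed geodesic. The scattering problem which arises for large $n$ was studied by Costin-Schlag-Staubach-Tanveer~\cite{CSST}. For local decay of waves on the Schwarzschild background, Donninger-Schlag-Soffer~\cite{DSS} summed over the angular momenta with a loss of derivatives. See also the survey~\cite{Sch}.

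More is known about Strichartz estimates. Burq-Guillarmou-Hassell~\cite{BGH} showed that a thin hyperbolic trapped set causes no loss in them; see also Bouclet-Mizutani~\cite{BoM} and Zhang~\cite{Zh}, and Christianson~\cite{Ch} for degenerate trapping. The paper \cite{BGH} also proves lossless $L^1\to L^\infty$ bounds on certain quotients of hyperbolic space, by summing the explicit kernel over the covering group.

In conic geometries, pointwise bounds for general data have been obtained in the absence of trapping. We refer to Ford~\cite{F}, Jia-Zhang~\cite{JZ1} and Taira~\cite{Ta} for exact cones, and to Jia-Zhang~\cite{JZ2} for non-trapping asymptotically conic manifolds of dimension at least three. The obstruction there comes from conjugate points, as already in Hassell-Wunsch~\cite{HW}.\\

\noindent We consider $\calS=\R\times(\R/2\pi\Z)$ with the metric $ds^2=d\xi^2+r(\xi)^2d\theta^2$, where $r$ is smooth and positive. A dot stands for $d/d\xi$.

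\begin{defn}\label{def}
The surface $\calS$ is {\em asymptotically conic} if
\[
|\partial_\xi^k r(\xi)|\le C_k\la\xi\ra^{1-k}\quad(k\ge0),\qquad \liminf_{\xi\to\pm\infty}\pm\dot r(\xi)>0 .
\]
It is {\em unimodal} if $(\xi-\xi_0)\dot r(\xi)\ge0$ for some $\xi_0$ and all $\xi$. It has a {\em nondegenerate neck} if $r$ has exactly one critical point $\xi_0$, and $\ddot r(\xi_0)>0$.
\end{defn}

The surfaces of \cite{SSS0} are asymptotically conic in this sense. We do not assume that $r$ is even or that it has an expansion at infinity. If the neck is nondegenerate, a geodesic arriving from $\xi=\pm\infty$ with Clairaut constant $b>\min r$ returns to the same end after sweeping out the angle
\[
\Theta_\pm(b)=2b\int_{\{\pm(\xi-\xi_0)>0,\ r>b\}}\frac{d\xi}{r\sqrt{r^2-b^2}} .
\]
Our main result is as follows.

\begin{thm}\label{thm1}
For an asymptotically conic surface of revolution $\calS$ the following are equivalent.
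\begin{itemize}
\item[(a)] $\|e^{it\Delta_\calS}f\|_{L^\infty(\calS)}\les|t|^{-1}\|f\|_{L^1(\calS)}$ for all $t\ne0$ and all $f\in L^1\cap L^2(\calS)$.
\item[(b)] $\calS$ has a nondegenerate neck and no conjugate points.
\item[(c)] $\calS$ has a nondegenerate neck, and $\Theta_+$ and $\Theta_-$ are nonincreasing.
\end{itemize}
\end{thm}

The Gauss curvature is $-\ddot r/r$, so (b) holds whenever $r$ is convex and $\ddot r>0$ at its minimum. This covers the two examples above. On these surfaces the anticipated loss does not occur.

On the remaining surfaces one can ask for the weaker bound
\begin{equation}\label{loss}
\|e^{it\Delta_\calS}f\|_{L^\infty(\calS)}\les|t|^{-1}\|\la D_\theta\ra^sf\|_{L^1(\calS)},\qquad t\neq0,\quad f\in C_0^\infty(\calS).
\end{equation}
Let $C(n)$ be the best constant in (a) for data of the form $e^{in\theta}f(\xi)$.

\begin{thm}\label{thm2}
Let $\calS$ be asymptotically conic.
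\begin{itemize}
\item[(i)] If $\calS$ has a nondegenerate neck, then \eqref{loss} holds with $s=\frac12$. There is such a surface on which it fails for every $s<\frac12$.
\item[(ii)] The bound \eqref{loss} holds for some $s$ if and only if $\calS$ is unimodal. In that case $C(n)\les\la n\ra^{N}$ with an absolute exponent $N$. Otherwise $C(n)\ge e^{c|n|}$ for some $c>0$ and all large $|n|$.
\end{itemize}
\end{thm}

The last assertion is the familiar effect of quasimodes near a stable orbit, see the introduction of \cite{BGH}. We do not determine the best $s$ for unimodal surfaces with degenerate critical parallels.

Let us outline the proof of (a). We separate variables and express the spectral measure through Jost solutions, as in \cite{SSS0}. We then let the angular momentum be a real number $\lambda b$, where $\lambda^2$ is the energy, and apply Poisson summation. This classical device of scattering theory, see Berry-Mount~\cite{BM}, takes the place of the sum over the covering group in \cite{BGH}. Each winding number contributes an oscillatory integral in $(\lambda,b)$. Condition (c) makes its phase convex or concave in $b$, and the nondegeneracy of the neck makes the sum over the winding numbers converge. The amplitudes have to be controlled uniformly at turning points, at the top of the potential barrier, and as $\lambda\to0$. For this we combine the Liouville-Green transformation with a coercive boundary value problem inside the barrier. The necessity of (b) comes from Gaussian beams.

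\section{The proof of Theorem~\ref{thm1}}

\noindent After a translation and a rescaling, $r(0)=\min r=1$. Until further notice $\calS$ is unimodal. In the conformal coordinate $y=\int_0^\xi d\xi/r$ one has $\Delta_\calS=r^{-2}(\partial_y^2+\partial_\theta^2)$. With $r'=\partial_yr$, Definition~\ref{def} gives
\begin{equation}\label{rb}
|\partial_y^jr|\les r,\qquad |\xi|\les r,\qquad yr'\ge0,\qquad |r'|\gtr r\ \text{ for large }|y|.
\end{equation}
At energy $\lambda^2>0$ and angular momentum $\nu\in\R$ we are led to
\begin{equation}\label{ode}
f''+Qf=0,\qquad Q=\lambda^2r^2-\nu^2 .
\end{equation}
Let $f_\pm$ be solutions which are asymptotic, as $y\to\pm\infty$, to unimodular multiples of $Q^{-1/4}\exp(\pm i\int^y\sqrt Q)$. Then
\begin{equation}\label{flux}
\Im(\bar f_\pm f_\pm')=\pm1 .
\end{equation}
Thus the coefficients of a solution in the basis $f_+,\bar f_+$, or in the basis $f_-,\bar f_-$, are $\pm\frac i2$ times Wronskians, and may be computed at any point. Put $W=f_+f_-'-f_+'f_-$ and $G=f_+(\max(y_1,y_2))f_-(\min(y_1,y_2))/W$. If $f_-=c_1f_++c_2\bar f_+$, then $c_2=iW/2$ and $|c_2|^2=1+|c_1|^2$. It follows that
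\begin{equation}\label{ImG}
|W|\ge2,\qquad \Im G=|W|^{-2}\Re\sum_\pm f_\pm(y_1)\overline{f_\pm(y_2)} .
\end{equation}

On the $n$-th mode, $-\Delta_\calS$ is conjugate to a nonnegative Schr\"odinger operator on the line with potential $O(\la\xi\ra^{-2})$ and trivial kernel. Its Jost solutions are multiples of $r^{1/2}f_\pm$. Let $\sum\psi(\lambda/\Lambda)=1$, where $\Lambda$ runs over $2^\Z$ and $\psi\in C_0^\infty((\frac12,2))$. By Stone's formula, the kernel of $\psi(\sqrt{-\Delta_\calS}/\Lambda)e^{it\Delta_\calS}$ is
\[
K_\Lambda=\frac1{\pi^2}\sum_{n\in\Z}e^{in(\theta_1-\theta_2)}K_{n,\Lambda},\qquad
K_{n,\Lambda}=\int e^{-it\lambda^2}\psi(\lambda/\Lambda)\Im G\big|_{\nu=n}\,\lambda\,d\lambda .
\]
To prove (a), it suffices to show that $\sum_\Lambda|K_\Lambda|\les|t|^{-1}$ almost everywhere. Throughout, $\lambda\in[\Lambda/2,2\Lambda]$ and, by symmetry,
\[
\rho:=r(y_1)\le R:=r(y_2).
\]
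Implicit constants may depend on $\calS$ and on the number of derivatives taken. They never depend on $t,\Lambda,\nu$ or the two points.

We begin with a version of the Liouville-Green approximation with parameters, cf.\ Olver~\cite{Ol}.

\begin{lem}\label{wkb}
Let $Q(y,p)>0$ be smooth for $y\ge y_0$, with $\int_{y_0}^\infty\sqrt Q=\infty$. Suppose that, for some function $L>0$ and all $j,k$,
\[
|\partial_y^j\partial_p^kQ|\les QL^{-j},\qquad \zeta:=L\sqrt Q\gtr1+\zeta(y_0)+\int_{y_0}^y\sqrt Q .
\]
Then $f''+Qf=0$ has a solution $Q^{-1/4}\exp(i\int_{y_0}^y\sqrt Q)\,a$ such that $a\to1$ as $y\to\infty$, and $|\partial_y^j\partial_p^ka|\les L^{-j}$ at $y=y_0$.
\end{lem}

\begin{proof}
In the variable $s=\int_{y_0}^y\sqrt Q$, the function $w=Q^{1/4}f$ solves $w_{ss}+w=Uw$, where $U=-Q^{-3/4}(Q^{-1/4})''$. We have $\partial_s=\zeta^{-1}L\partial_y$ and $\partial_p|_s=\partial_p|_y-(\partial_ps)\partial_s$, and $|\partial_p^ks|\les s\les\zeta$ at fixed $y$. Hence, in the variables $(s,p)$,
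\[
|\partial_s^j\partial_p^kU|\les\zeta^{-2-j}\les(\zeta(y_0)+s)^{-2-j}.
\]
The equation for $a$ is
\[
a(s)=1+\int_0^\infty e^{iv}\sin v\,(Ua)(s+v)\,dv .
\]
Derivatives in $s$ and $p$ fall on $Ua$ only, and $\int|U|\,ds\les1$. Volterra iteration and induction give $|\partial_s^j\partial_p^ka|\les(\zeta(y_0)+s)^{-j}$. Now set $s=0$.
\end{proof}

Integrals with a phase which is linear in $\lambda$ will be summed by the next lemma.

\begin{lem}\label{oned}
Let $D\ge0$, and let $\Phi_\Lambda$ be real numbers with $|\Phi_\Lambda|\les D+\Lambda^{-1}$. Let $A_\Lambda$ be supported in $[\Lambda/2,2\Lambda]$, with $|(\Lambda\partial_\lambda)^jA_\Lambda|\le(1+\Lambda D)^{-1/2}$ for $j\le2$. Then
\[
\sum_\Lambda\Big|\int e^{-it\lambda^2+i\lambda\Phi_\Lambda}A_\Lambda(\lambda)\,\lambda\,d\lambda\Big|\les|t|^{-1}.
\]
\end{lem}

\begin{proof}
If $\Lambda D\le1$, we absorb $e^{i\lambda\Phi_\Lambda}$ into $A_\Lambda$. So we may assume $|\Phi_\Lambda|\le CD$. If $|t|\Lambda\ge2CD$, two integrations by parts and the trivial bound give $\Lambda^2(1+|t|\Lambda^2)^{-2}$. Otherwise van der Corput's lemma gives $|t|^{-1/2}\Lambda(\Lambda D)^{-1/2}$. It remains to note that
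\begin{equation}\label{sums}
\sum_\Lambda\frac{\Lambda^2}{(1+|t|\Lambda^2)^2}\les\frac1{|t|},\qquad
\sum_{|t|\Lambda\les D}|t|^{-1/2}\Lambda(\Lambda D)^{-1/2}\les\frac1{|t|}.
\end{equation}
\end{proof}

We first treat a single mode. For Theorem~\ref{thm1} only $n=0$ is needed; that case is the theorem of \cite{SSS0}, for our larger class of ends.

\begin{lem}\label{mode}
There is an absolute constant $N$ such that $\sum_\Lambda|K_{n,\Lambda}|\les\la n\ra^N|t|^{-1}$.
\end{lem}

\begin{proof}
Let $\nu=n\ge0$. Call a function {\em tame} if it and its first two derivatives with respect to $\lambda/\Lambda$ are $\les$ a fixed power of $\la n\ra$. We claim that $f_\pm/W$ is a sum of at most two terms $(1+\Lambda r)^{-1/2}e^{i\lambda\Phi}A$, with $A$ tame and $\Phi\in\{0,\xi,-\xi\}$. The lemma then follows from \eqref{ImG} and Lemma~\ref{oned} with $D=R$.

Where $\pm y\ge0$ and $\Lambda r\ge4\la n\ra$, Lemma~\ref{wkb} applies to $f_\pm$ with $L=1$ and $p=\lambda/\Lambda$. By \eqref{rb}, the integral of $\lambda r-\sqrt Q=O(n^2/\Lambda r)$ from $y$ to $\pm\infty$ is tame. So we can normalize $f_\pm$ in such a way that $(\lambda r)^{1/2}e^{-i\lambda|\xi|}f_\pm$ and $(\lambda r)^{-1/2}e^{-i\lambda|\xi|}f'_\pm$ are tame there. If $\Lambda\ge4\la n\ra$, the claim follows by computing Wronskians at $y=0$ and using $|W|\ge2$. Otherwise let $[y_-,y_+]=\{\Lambda r\le8\la n\ra\}$. It suffices to show that $f_\pm/W$ is tame on this interval, and that its $y$-derivative is tame at the endpoints. By \eqref{rb},
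\begin{equation}\label{expd}
\lambda r(y)\les\la n\ra e^{-c|y-y_\pm|}\qquad\text{between $0$ and }y_\pm .
\end{equation}

\underline{Case 1:} $n\ge1$. Put $m_\pm=\pm(f_\pm'/f_\pm)(y_\pm)$. Lemma~\ref{wkb} and \eqref{flux} give $|f_\pm(y_\pm)|\sim n^{-1/2}$ and $|m_\pm|\sim\Im m_\pm\sim n$. Consider
\begin{equation}\label{bvp}
-w''-Qw=F\ \text{ on }[y_-,y_+],\qquad \pm w'-m_\pm w=c_\pm\ \text{ at }y_\pm .
\end{equation}
Multiplication by $\bar w$ yields
\[
\int(|w'|^2-Q|w|^2)-\sum m_\pm|w(y_\pm)|^2=\int F\bar w+\sum c_\pm\bar w(y_\pm).
\]
Let $P=\|F\|_2\|w\|_{H^1}+\sum|c_\pm|^2$. The imaginary part gives $n|w(y_\pm)|^2\les P$. Hence $|w'|^2+Q|w|^2\les nP$ at $y_\pm$. The derivative of this expression is $Q'|w|^2-2\Re(F\bar w')$, and $yQ'\ge0$. Therefore $Q|w|^2\le CnP$ on the whole interval. By \eqref{expd}, $Q\le-\frac12$ except within bounded distance of $y_\pm$. The real part now gives $\|w\|_{H^1}^2\les nP$, so that
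\[
\|w\|_{H^1}\les n\big(\|F\|_2+|c_+|+|c_-|\big).
\]
The function $f_-/W$ solves \eqref{bvp} with $F=0$, $c_-=0$ and $c_+=1/f_+(y_+)$. Apply the last bound to it and to its first two $\lambda$-derivatives. This proves the claim for $f_-/W$, and $f_+/W$ is symmetric.

\underline{Case 2:} $n=0$. Let $T=y_+-y_-\gtr1$. By \eqref{expd}, Volterra iteration from $y_+$ gives $|f_+|\les1+y_+-y$ and $|f_+'|\les1$ on $[0,y_+]$. A second iteration from $0$ gives $|f_+|+|f_+'|\les T$ on $[y_-,0]$. The same bounds hold for derivatives in $\lambda/\Lambda$, and there are symmetric ones for $f_-$. Evaluating at $y=0$, we see that $W/T$ is tame. It remains to show that $|W|\gtr T$. By \eqref{ode},
\[
A_\pm:=f_\pm(0)+y_\pm f_\pm'(0)=f_\pm(y_\pm)+\int_0^{y_\pm}(y_\pm-y)Qf_\pm\,dy=O(1).
\]
Since $\Im(\bar A_\pm f_\pm'(0))=\pm1$, we have $|f'_\pm(0)|\gtr1$. Finally $W=-Tf_+'(0)f_-'(0)+O(1)$ and $|W|\ge2$, so $|W|\gtr T$.
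\end{proof}

From now on the neck is nondegenerate. On either side of it, $|dy|=h(r)\,dr$ with
\begin{equation}\label{hb}
h(r)\sim(r(r-1))^{-1/2},\qquad|h^{(j)}(r)|\les h(r)(r-1)^{-j},
\end{equation}
and $\sqrt{r-1}\,h(r)$ is a smooth positive function of $\sqrt{r-1}$. We write $\nu=\lambda b$ with $b\ge-\frac12$, so that $Q=\lambda^2(r^2-b^2)$. Set
\[
\sigma(y,b)=\Big|\int_0^y(r^2-b^2)_+^{1/2}dy\Big|,\qquad u=r-b,\qquad\eta=|b-1|,\qquad B=\max(1,b),
\]
and $Z=u^{3/2}(r-1+u)^{-1/2}$ when $u>0$. Two elementary integrals will be used repeatedly:
\begin{gather}
\int_0^g\frac{B}{B+v}\frac{dv}{\sqrt{v(v+\eta)}}\les\ash\sqrt{\frac{\min(g,B)}\eta}\qquad(0<\eta\les B),\label{I1}\\
\int_0^g\frac{dv}{(\eps+v)^{1/2}(x+v)^{3/2}}=\frac{2g}{\sqrt{x(x+g)}\,\big(\sqrt{x(\eps+g)}+\sqrt{\eps(x+g)}\big)} .\label{I2}
\end{gather}

\begin{lem}\label{phase}
For $u>0$, $b\ne1$ and $j\ge2$,
\begin{equation}\label{sb}
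\sigma\les Z,\qquad|\partial_b\sigma|\les\ash\sqrt{\frac{\min(r-B,B)}\eta},\qquad|\partial_b^j\sigma|\les\eta^{1-j}+Zu^{-j}.
\end{equation}
If moreover $b>1$ and $\pm y>0$, then
\begin{equation}\label{s2}
\partial_b^2\sigma=-\tfrac12\Theta_\pm'(b)+\Big|\int_y^{\pm\infty}\frac{r^2\,dy}{(r^2-b^2)^{3/2}}\Big|,
\end{equation}
and the last term is $\sim(u(r-1))^{-1/2}$. Finally $|\Theta_\pm'|\les\eta^{-1}$, and $-\Theta'_\pm\sim\eta^{-1}$ for small $\eta$.
\end{lem}

\begin{proof}
The first two bounds in \eqref{sb} follow from \eqref{hb} and \eqref{I1}. For $b<1$, differentiation under the integral gives $|\partial_b^j\sigma|\les\int_0^\infty v^{-1/2}(v+\eta)^{1/2-j}dv\sim\eta^{1-j}$. For $b>1$ write
\[
\sigma=\int_0^{r-b}\sqrt v\,F(v,b)\,dv,\qquad F=\sqrt{2b+v}\,h(b+v).
\]
The derivatives of $F$ of order $j$ are $O((\eta+v)^{-1/2-j})$. So $\partial_b^j\sigma$ consists of boundary terms of size $Zu^{-j}$ and an integral of size $\eta^{1-j}$.

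Formula \eqref{s2} is the $b$-derivative of $\partial_b\sigma=-\frac12\Theta_\pm+b\,|\int_y^{\pm\infty}(r^2-b^2)^{-1/2}dy|$. The size of its last term is given by \eqref{I2}. Letting $y\to\pm\infty$, we obtain $-\frac12\Theta'_\pm=\int_0^\infty\sqrt v\,\partial_b^2F\,dv$. For $\eta+v\le1$ one has $\partial_b^2F=c(\eta+v)^{-5/2}+O((\eta+v)^{-2})$ with $c>0$. This gives the assertions about $\Theta'_\pm$.
\end{proof}

For any quantity $v\ge0$ put $v_\Lambda=v+\Lambda^{-1}$, and let
\[
\tau=\Lambda(b-1),\qquad\ell(r)=\Lambda^{-2/3}(r-1)_\Lambda^{1/3}.
\]
Here $\ell(r)$ is the width in $b$ of the transition layer at a turning point: $u\gtr\ell(r)$ is equivalent to $\Lambda Z\gtr1$. Directly from the definition,
\begin{equation}\label{layer}
u\le2\ell(r)\quad\text{implies}\quad\ell(r)\le(r-1)_\Lambda\les\eta_\Lambda .
\end{equation}
Call $b$ {\em admissible} if either $\Lambda\ge\frac18$ and $b\ge-\frac12$, or $\Lambda\le\frac1{16}$ and $\tau\ge\frac1{16}$. Only admissible $b$ will occur. We write
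\[
A=O_\ell(\alpha)\quad\text{if}\quad|\partial_\lambda^i\partial_b^jA|\les\alpha\Lambda^{-i}\ell^{-j}\ \text{ for all }i,j\ge0 .
\]

The phase $\sigma$ is singular at $b=1$, and we regularize it. Fix an even cut-off $\chi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define $y^0_-<0<y^0_+$ by $\Lambda(r(y^0_\pm)-1)=3$, and put
\[
\ts(y,b)=\sigma(y,b)-\chi(\tau)\sigma(y^0_\pm,b)\qquad(\pm y>0).
\]
By \eqref{sb}, $\lambda(\sigma-\ts)=O_\eta(1)$ when $|\tau|\gtr1$. Where $u\gtr\ell(r)$, the function $\ts$ is smooth in $b$, and for $j\ge2$
\begin{equation}\label{tsb}
|\ts|\les Z,\qquad|\partial_b\ts|\les\ash\sqrt{\frac{\min(u,B)}{\eta_\Lambda}},\qquad|\partial_b^j\ts|\les\eta_\Lambda^{1-j}+Zu^{-j}.
\end{equation}
Indeed, for $|\tau|\ge2$ this follows from \eqref{sb}. For $|\tau|\le2$ write
\[
\ts=\pm\int_{y^0_\pm}^y\sqrt{r^2-b^2}\,dy+(1-\chi(\tau))\sigma(y^0_\pm,b).
\]
The last term is $O_{1/\Lambda}(1/\Lambda)$. In the integral $r-b\sim(r-1)_\Lambda$, so it can be differentiated as in the case $b<1$ above.

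We normalize $f_\pm$ by $f_\pm\sim Q^{-1/4}e^{i\lambda\ts}$ as $y\to\pm\infty$. The next lemma contains everything we need about \eqref{ode}.

\begin{lem}\label{eig}
One has $1/W=O_{\eta_\Lambda}(1)$. Let $\varphi$ be either of the functions $\sqrt\lambda f_\pm/W$.
\begin{itemize}
\item[(i)] Where $u\gtr\ell(r)$, there are $a,a_1,a_2=O_{\min(u,\eta_\Lambda)}(1)$ with
\[
\sqrt\lambda f_\pm=\frac{a\,e^{i\lambda\ts}}{(ru)^{1/4}}\quad(\pm y>0),\qquad\varphi=\frac{a_1e^{i\lambda\ts}+a_2e^{-i\lambda\ts}}{(ru)^{1/4}} .
\]
\item[(ii)] Where $u\le2\ell(r)$, one has $\varphi=O_{\ell(r)}\big((r_\Lambda\ell(r))^{-1/4}\la u/\ell(r)\ra^{-N}\big)$ for every $N$.
\end{itemize}
\end{lem}

\begin{proof}
For $u>0$ let $L=u\,(r(r-1+u))^{-1/2}\les1$. Then $Q\sim\Lambda^2ru$, $|\partial_y^jQ|\les QL^{-j}$ and $L\sqrt Q\sim\Lambda Z$. Moreover $Z$ increases with $|y|$, and $\sigma\les Z$. So Lemma~\ref{wkb} applies at any point $y_0$ where $u\gtr\ell(r)$, with $p=(\lambda/\Lambda,b/u(y_0))$, the denominator being frozen. This proves the formula for $f_\pm$. The formula for $\varphi$ and the bound on $1/W$ will follow from:
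\begin{equation}\label{coef}
\text{the coefficients of $f_\pm/W$ in the bases $f_+,\bar f_+$ and $f_-,\bar f_-$ are }O_{\eta_\Lambda}(1).
\end{equation}

\underline{Case 1:} $\tau\le-C$, with $C$ a large constant. Here (ii) is void, and we may take $y_0=0$. Thus $Q^{1/4}f_\pm$ and $Q^{-1/4}f_\pm'$ are $O_\eta(1)$ at $y=0$. Since $|W|\ge2$, this gives \eqref{coef}.

\underline{Case 2:} $-C\le\tau\le1$ and $\Lambda\ge\frac18$. Let $z=\Lambda^{1/2}y$. On bounded sets of $z$, the coefficient of the equation $f_{zz}+\Lambda^{-1}Qf=0$ is bounded with all derivatives in $(\lambda/\Lambda,\tau,z)$. By Lemma~\ref{wkb} the same is true of $\Lambda^{1/4}f_\pm$ near $y^0_\pm$, and hence on every bounded set of $z$. This gives \eqref{coef}. It also gives (ii), since $u\le2\ell(r)$ now forces $|z|\les1$ and $\ell(r)\sim\Lambda^{-1}$.

\underline{Case 3:} $\tau\ge\frac1{16}$. Let $y_-<0<y_+$ be the solutions of $r=b$, and put $\mu=\sqrt{\eta/b}$. Then
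\[
|r'(y_\pm)|\sim b\mu,\qquad y_+-y_-\gtr\mu,\qquad\partial_by_\pm=O_\eta(\mu/\eta).
\]
Also $|\partial_y^jr^2|\les b^2\mu^{2-j}$ for $j\ge1$ within distance $O(\mu)$ of $[y_-,y_+]$. We work near a given value of $b$, and put $k=T/(y_+-y_-)$. The constant $T$ is chosen so that $k^3=\Lambda^2b^2\mu$ at that value. Then $k=O_\eta(k)$ and
\begin{equation}\label{kk}
T\gtr k\mu\sim\frac{\eta}{\ell(b)}\gtr1,\qquad\ell(b)\sim\frac{b\mu}k,\qquad k^2\sim\Lambda^2b\,\ell(b).
\end{equation}
The variable $z=k(y_+-y)$ maps the barrier onto the fixed interval $[0,T]$. The equation becomes $f_{zz}=qf$, where
\[
q=-k^{-2}Q=z\lambda^2k^{-3}\int_0^1(r^2)'(y_+-sz/k)\,ds .
\]
Let $\partial$ denote any product of $\Lambda\partial_\lambda$, $\eta\partial_b$ and $\partial_z$, in the variables $(\lambda,b,z)$. The last formula and its analogue at $y_-$ give
\begin{equation}\label{qb}
|\partial q|\les1+\min(|z|,|T-z|)\qquad(-C\le z\le T+C)
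\end{equation}
for any fixed $C$. On $[0,T]$ we have $q\ge0$, and $q\gtr1$ outside a bounded neighborhood of the endpoints.

For $y>y_+$ write $Q=\lambda^2\int_0^{y-y_+}(r^2)'(y_++v)\,dv$, and note that $|\partial_y^jr^2|\les r^2\les\mu^{-1}(r^2)'$ there. Hence Lemma~\ref{wkb} also applies with $y-y_+$ as the independent variable and with the larger scale $\eta$ for $b$. At $z=-1$ we have $L\sim k^{-1}$ and $\Lambda Z\sim1$, and $\lambda\sigma=\int_{y_+}^y\sqrt Q$ has bounded $\partial$-derivatives. Therefore $|\partial(k^{1/2}f_+)|\les1$ at $z=-1$, and by \eqref{qb} for $|z|\le C$. In the same way $|\partial(k^{1/2}f_-)|\les1$ for $|z-T|\le C$.

By \eqref{flux}, the quantities
\[
m_0=-\frac{\partial_zf_+}{f_+}\Big|_{z=0},\qquad m_1=\frac{\partial_zf_-}{f_-}\Big|_{z=T},\qquad c_0=\frac1{k^{1/2}f_+}\Big|_{z=0}
\]
have bounded $\partial$-derivatives, and $\Im m_0,\Im m_1\gtr1$. As in \eqref{bvp}, $w=k^{1/2}f_-/W$ satisfies
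\[
\mathfrak a(w,v):=\int_0^T(w_z\bar v_z+qw\bar v)\,dz-m_0w(0)\bar v(0)-m_1w(T)\bar v(T)=c_0\bar v(0)
\]
for all $v\in H^1(0,T)$. The imaginary part of $\mathfrak a(v,v)$ controls the boundary values of $v$. The real part then shows that $|\mathfrak a(v,v)|\gtr\|v\|_{H^1}^2$, uniformly in $T$. For small $c>0$ the same lower bound holds for $\mathfrak a(e^{-cz}v,e^{cz}v)=\mathfrak a(v,v)+O(c\|v\|^2_{H^1})$. Taking $v=e^{cz}w$ gives $\|e^{cz}w\|_{H^1}\les1$; this is Agmon's argument~\cite{Ag}.

Now differentiate the identity for $w$ in $\lambda$ and $b$, and repeat the argument. At each step the linear growth in \eqref{qb} is absorbed by a slight decrease of $c$. Derivatives in $z$, and the extension past the endpoints, come from the equation. We obtain, with a smaller $c>0$,
\begin{equation}\label{wb}
|\partial w|\les e^{-c|z|}\qquad(-C\le z\le T+C).
\end{equation}
Computing Wronskians at $z=0$ and $z=T$ proves \eqref{coef} for $f_-/W$.

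Suppose that $u\le2\ell(r)$. By \eqref{layer}, $\ell(r)\les\ell(b)$ and $r_\Lambda\les b$, and $z$ lies in the range of \eqref{wb}. By \eqref{kk},
\[
\sqrt{\lambda/k}\sim(b\,\ell(b))^{-1/4}\les(r_\Lambda\ell(r))^{-1/4}.
\]
At fixed $y$ we have $|\partial_b^jz|\les k\mu\,\eta^{-j}\les\ell(r)^{-j}$ for $j\ge1$. Finally $|z|\gtr|u|/\ell(b)$, because $|r'|\les b\mu$, and $\ell(b)\les\ell(r)\la u/\ell(r)\ra^{1/3}$. Hence $\la z\ra\gtr\la u/\ell(r)\ra^{2/3}$, and \eqref{wb} gives (ii). The function $f_+/W$ is symmetric.
\end{proof}

We now sum over the modes. Put $E(\lambda,b)=\lambda\Im G$. This function is even in $b$, and by \eqref{ImG} it equals $\Re\sum_\varphi\varphi(y_1)\overline{\varphi(y_2)}$. For $\Lambda\ge\frac18$ let $\chi_\Lambda$ be a fixed smooth function supported in $[-\frac14,\infty)$, with $\chi_\Lambda(b)+\chi_\Lambda(-b)=1$. For $\Lambda\le\frac1{16}$ let $\chi_\Lambda(b)=\mathbf 1_{b>0}(1-\chi(8\Lambda b))$. In both cases $\chi_\Lambda=O_{\eta_\Lambda}(1)$ is supported on admissible $b$. In the second case the cut-offs $\chi_\Lambda(\pm n/\lambda)$ omit just the mode $n=0$, which is covered by Lemma~\ref{mode}.

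By Lemma~\ref{eig}, $\chi_\Lambda E$ is a Schwartz function of $b$. Poisson summation therefore reduces (a) to the bound
\begin{equation}\label{goal}
\sum_{\theta\in\theta_0+2\pi\Z}\ \sum_\Lambda\Big|\iint e^{-it\lambda^2+i\lambda b\theta}\psi(\lambda/\Lambda)\chi_\Lambda(b)E(\lambda,b)\,\lambda\,d\lambda\,db\Big|\les|t|^{-1},
\end{equation}
uniformly in $\theta_0$. Since $t$ and $\theta$ may have either sign, complex conjugate terms in $E$ need no separate treatment. Discarding a null set, we assume $1<\rho<R$, and we put
\[
\eps=\rho-1,\qquad g=R-\rho,\qquad x=\rho-b,\qquad X=R-b,\qquad d=g+\rho|\theta| .
\]
Let $\chi_1(s)=\chi(s_+)$ and $\chi_{\rm e}=\chi_1(x/\ell(\rho))$. We split \eqref{goal} into three parts by means of
\[
1=\chi_{\rm e}+(1-\chi_{\rm e})\chi(\tau)+(1-\chi_{\rm e})(1-\chi(\tau)).
\]
In the first part $y_1$ is near a turning point or inside the barrier. In the other two $x\ge\ell(\rho)$, hence $X\ge g+\ell(\rho)\ge\ell(R)$, and Lemma~\ref{eig}(i) applies at both points.

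\begin{lem}\label{edge}
The part of \eqref{goal} with the cut-off $\chi_{\rm e}$ is $\les|t|^{-1}$.
\end{lem}

\begin{proof}
Write $\ell=\ell(\rho)$, so that $\Lambda^{-1}\le\ell\le\eps_\Lambda=\Lambda^2\ell^3\le\rho_\Lambda$. By \eqref{layer}, $\eta_\Lambda\gtr\eps_\Lambda$ on the support of $\chi_{\rm e}$. We use Lemma~\ref{eig}(ii) for $\varphi(y_1)$, and split once more with $\chi_1(X/\ell(R))$.

\underline{Case 1:} $X\le2\ell(R)$. The amplitude is $O_\ell((\rho_\Lambda\ell)^{-1/2}\la x/\ell\ra^{-N})$. The $b$-integral is thus $e^{i\lambda\rho\theta}$ times a symbol in $\lambda$ of size
\[
(\ell/\rho_\Lambda)^{1/2}(1+\Lambda\ell|\theta|)^{-3}\le\la\theta\ra^{-2}(1+\Lambda\rho|\theta|)^{-1/2}.
\]
Apply Lemma~\ref{oned} with $D=\rho|\theta|$, and sum over $\theta$.

\underline{Case 2:} $X\ge\ell(R)$. Let $b_0=\max(\rho-2\ell,\min\operatorname{supp}\chi_\Lambda)$ be the left endpoint of the range of integration, which we assume is nonempty. Then $|b_0-\rho|\le2\ell$ and $R\sim\rho_\Lambda+g+\ell$. Since $g+\ell\les X\la x/\ell\ra$, Lemma~\ref{eig} reduces us to terms
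\[
e^{i\lambda\ts(y_2,b)}\,O_\ell(\alpha_0\la x/\ell\ra^{-N}),\qquad\alpha_0=(\rho_\Lambda R\,\ell\,(g+\ell))^{-1/4}.
\]
By \eqref{tsb}, $\Lambda\ell^j|\partial_b^j\ts(y_2,b)|\les1$ for $j\ge2$. We may therefore replace $\ts(y_2,b)$ by its linear Taylor polynomial at $b_0$, since the remainder costs only powers of $\la x/\ell\ra$. Put
\[
\vartheta=-\partial_b\ts(y_2,b_0),\qquad Y=1+\Lambda\ell|\theta-\vartheta| .
\]
The $b$-integral is then $e^{i\lambda\Phi}$ times a symbol of size $\alpha_0\ell Y^{-3}$, where $\Phi=\rho\theta+\ts(y_2,b_0)-\vartheta(\rho-b_0)$. Define $\Gamma>0$ by
\[
\Gamma^2=\frac{\rho_\Lambda(g+\ell)}{R\,\eps_\Lambda}\sim\frac{\min(g+\ell,\rho_\Lambda)}{\eps_\Lambda}.
\]
From \eqref{tsb} and $\eps_\Lambda=\Lambda^2\ell^3$ we read off
\[
\alpha_0^2\ell^2=\frac1{\Lambda R\Gamma},\qquad|\vartheta|+\frac1{\Lambda\ell}+\frac{g_\Lambda}R\les\ash\Gamma,\qquad|\ts(y_2,b_0)|+\ell\Gamma\les g_\Lambda .
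\]
Consequently $|\Phi|\les d+\Lambda^{-1}$, $|\theta|\les Y\ash\Gamma$ and $1+\Lambda d\les\Lambda RY\ash\Gamma$. It follows that
\[
(\alpha_0\ell Y^{-3})^2\la\theta\ra^4(1+\Lambda d)\les(1+\ash\Gamma)^4\,\frac{\ash\Gamma}\Gamma\les1 .
\]
Apply Lemma~\ref{oned} with $D=d$, and sum over $\theta$.
\end{proof}

For $x>0$ the size of the amplitude in $E$ is
\[
\alpha=(\rho RxX)^{-1/4}.
\]
Since $x/X\les\rho/R$, we have $\alpha\les(Rx)^{-1/2}$. Next we treat the top of the barrier.

\begin{lem}\label{top}
The part of \eqref{goal} with the cut-off $(1-\chi_{\rm e})\chi(\tau)$ is $\les|t|^{-1}$.
\end{lem}

\begin{proof}
Here $b$ ranges over an interval of length at most $4/\Lambda$, on which $R\gtr x\ge\Lambda^{-1}$ and $X\sim(R-1)_\Lambda$. Put $\Gamma=2+\Lambda\min(R-1,1)$. Then $\Lambda\rho X/R\gtr\Gamma$, so that
\[
\alpha\Lambda^{-1}\les(\Lambda R)^{-1/2}\Gamma^{-1/4}.
\]
By \eqref{tsb}, at both points $|\ts|\les R$, and $|\partial_b^j\ts|\les\Lambda^{j-1}\log\Gamma$ for $j\ge1$. We freeze the phases $\ts$ at one value of $b$, which costs a factor $\log\Gamma$ per derivative. The $b$-integral is then a sum of terms $e^{i\lambda\Phi}A$ with $|\Phi|\les R\la\theta\ra$ and
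\[
|(\Lambda\partial_\lambda)^jA|\les(\Lambda R)^{-1/2}\Gamma^{-1/4}(\log\Gamma)^C\la\theta\ra^{-3}\les\la\theta\ra^{-2}(1+\Lambda R\la\theta\ra)^{-1/2}
\]
for $j\le2$. Apply Lemma~\ref{oned} with $D=R\la\theta\ra$, and sum over $\theta$.
\end{proof}

In the remaining part $|\tau|\ge1$, so we may replace $\ts$ by $\sigma$. Up to conjugation, $E$ is a sum of terms $e^{i\lambda S}O_{\min(x,\eta)}(\alpha)$, where $S$ is one of
\[
S_\pm(b)=\sigma(y_2,b)\pm\sigma(y_1,b).
\]
The phase $S_-$ occurs only if $y_1y_2>0$. Indeed, if $y_1y_2<0$ we use the definition of $G$ and the bound on $1/W$ instead of \eqref{ImG}. Put $m=\min(x,\eps)$ and $M=\max(x,\eps)$, so that $\eta=M-m$, and let
\[
\gamma_-=\sqrt{\frac\rho R}\,\frac g{\sqrt{M(m+g)}},\qquad\gamma_+=\sqrt{\frac\rho R}\,\sqrt{\frac{m+g}M},\qquad\kappa_\pm=\alpha^2R\gamma_\pm .
\]
We omit the sign when a statement holds for both. By inspection, $g\les R\gamma$, and both $\gamma\sqrt x$ and $\kappa x^{3/2}$ are nondecreasing in $x$. Primes on $S$ and $\Phi$ will denote $b$-derivatives.

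\begin{lem}\label{geom}
Let $-\frac12\le b<\rho$ and $b\ne1$. Then
\begin{gather}
|S_-'|\les\ash\gamma_-,\qquad|S_+'|\les\ash\big(\gamma_+\sqrt{M/\eta}\big),\label{g1}\\
0\le S\les g+\min(\rho,x\gamma).\label{g0}
\end{gather}
If $\eta\le c\min(R-1,1)$ with $c$ small, then $|S_+''|\gtr\eta^{-1}$. Finally,
\begin{equation}\label{g2}
|S''|\gtr\kappa ,
\end{equation}
where in the case $S=S_+$, $b>1$ we assume that $\Theta_\pm'(b)\le0$.
\end{lem}

\begin{proof}
The bound for $S_+'$ is \eqref{sb}, because $R-B=m+g$ and $\min(m+g,\rho)\sim\rho(m+g)/R$. By \eqref{hb},
\[
|S_-'|\les\int_0^g\frac\rho{\rho+v}\frac{dv}{\sqrt{(m+v)(M+v)}} .
\]
If $g\le m$, this is at most $g/\sqrt{mM}\sim\gamma_-\les1$. If $g\ge m$, use \eqref{I1} and $\gamma_-^2\sim\min(g,\rho)/M$. This proves \eqref{g1}.

By \eqref{sb}, $S\les R=g+\rho$ and $S(\rho)\les g$. By \eqref{g1} and the monotonicity of $\gamma\sqrt x$,
\[
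|S(b)-S(\rho)|\les\gamma\sqrt x\int_0^x\Big(\frac{\max(v,\eps)}{v|v-\eps|}\Big)^{1/2}dv\les x\gamma .
\]
This proves \eqref{g0}.

Next, $|S_-''|$ is comparable to the integral \eqref{I2}. Both $x(\eps+g)$ and $\eps(x+g)$ are at most $M(m+g)$, so $|S_-''|\gtr\kappa_-$. For $b<1$ the two terms of $S_+''$ are negative, and \eqref{I2} gives
\[
|S_+''|\gtr\frac1\eta\sqrt{\frac{R-1}X}\ge\frac1x\sqrt{\frac{R-1}X}=\kappa_+ .
\]
For $b>1$ we have $\kappa_+=(x\eps)^{-1/2}$, and \eqref{g2} follows from \eqref{s2}. The bound $|S_+''|\gtr\eta^{-1}$ follows from the last display if $b<1$, and from Lemma~\ref{phase} if $b>1$.
\end{proof}

We shall apply the following stationary phase estimate on small intervals of $b$.

\begin{lem}\label{box}
Let $I$ be an interval of length $\ell\gtr\Lambda^{-1}$, and let $A=O_\ell(\alpha)$ be supported in $[\Lambda/2,2\Lambda]\times I$, with $\alpha$ constant. Let $\Phi(b)$ be real, with $|\Phi^{(j)}|\les\ell^{1-j}$ on $I$ for $j\ge2$. Put $\delta=\inf_I|\Phi'|$ and $D=\sup_I|\Phi|$. Then
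\begin{equation}\label{boxb}
\Big|\iint e^{-it\lambda^2+i\lambda\Phi}A\,\lambda\,d\lambda\,db\Big|\les\la\delta\ra^{-3}\Big[\frac{\Lambda^2\alpha\ell}{(1+|t|\Lambda^2)^2}+\mathbf 1_{|t|\Lambda\le2D}\,\frac{\Lambda\beta}{|t|^{1/2}}\Big]
\end{equation}
with $\beta=\alpha\ell$. If $\kappa_I:=\inf_I|\Phi''|>0$, one may take
\[
\beta=\alpha\min\big(\ell,(\Lambda\delta)^{-1},(\Lambda\kappa_I)^{-1/2}\big).
\]
\end{lem}

\begin{proof}
If $\delta\ge1$, three integrations by parts in $b$ replace $A$ by an amplitude $O_\ell(\alpha\delta^{-3})$. So we may ignore the factor $\la\delta\ra^{-3}$. If $|t|\Lambda^2\le1$ or $|t|\Lambda>2D$, the first term suffices, as in Lemma~\ref{oned}. Otherwise put $\lambda_0=\Phi(b)/2t$. The $\lambda$-integral equals
\[
e^{i\Phi^2/4t}P(\lambda_0,b),\qquad P(\lambda_0,b)=\int e^{-it(\lambda-\lambda_0)^2}A(\lambda,b)\,\lambda\,d\lambda .
\]
Derivatives in $\lambda_0$ can be moved onto $\lambda A$. By van der Corput's lemma, $P$, $\Lambda\partial_{\lambda_0}P$ and $\ell\partial_bP$ are thus $O(|t|^{-1/2}\Lambda\alpha)$. This gives \eqref{boxb} with $\beta=\alpha\ell$.

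Unless $\lambda_0\in[\Lambda/4,4\Lambda]$, we have $|P|\les\Lambda^2\alpha(|t|\Lambda^2)^{-2}$. So we may insert a smooth cut-off to $\lambda_0\sim\Lambda$. Suppose $\kappa_I>0$. Then $\Phi$ has at most two intervals of monotonicity, and $b\mapsto P/\lambda_0$ has supremum and total variation $O(|t|^{-1/2}\alpha)$. Note that $\partial_be^{i\Phi^2/4t}=i\lambda_0\Phi'e^{i\Phi^2/4t}$ and that $\Phi'$ is monotone. One integration by parts therefore bounds the integral over $\{|\Phi'|\ge\delta_1\}$ by $C|t|^{-1/2}\alpha/\delta_1$. The rest of $I$ is empty if $\delta_1=\delta$, and always has length at most $2\delta_1/\kappa_I$. Take $\delta_1=\delta$ and $\delta_1=(\kappa_I/\Lambda)^{1/2}$.
\end{proof}

\begin{lem}\label{reg}
If condition {\rm(c)} holds, the part of \eqref{goal} with the cut-off $(1-\chi_{\rm e})(1-\chi(\tau))$ is $\les|t|^{-1}$.
\end{lem}

\begin{proof}
Take a Whitney partition of unity on $[-\frac14,\rho)\setminus\{1\}$, independent of $\Lambda$. Its intervals $I$ have lengths $\ell\sim\min(x,\eta)$, and their doubles $2I\subset[-\frac12,\rho)\setminus\{1\}$ have bounded overlap. There are $O(1)$ intervals of each dyadic length. The quantities $x,\eta,\alpha,\gamma,\kappa$ are constant on $2I$ up to bounded factors. Only intervals with $\Lambda\ell\gtr1$ contribute. By \eqref{sb}, Lemma~\ref{box} applies to each of them with $\Phi=b\theta+S(b)$. Denote the resulting quantities by $\delta_I,D_I,\beta_I$.

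Since $S'$ varies by $O(1)$ on $I$, we have $\sum_\theta\la\delta_I\ra^{-3}\les1$. Also $\sum_I\alpha\ell\les\int(Rx)^{-1/2}db\les1$. By \eqref{sums}, the first terms in \eqref{boxb} add up to $O(|t|^{-1})$.

For the second terms we show first that, for any family $\calF$ of intervals,
\begin{equation}\label{fam}
\sum_{I\in\calF}\beta_I\les\big(\Lambda R\inf_\calF\gamma\big)^{-1/2}.
\end{equation}
By \eqref{g2}, each $\beta_I\les\alpha(\Lambda\kappa)^{-1/2}=(\Lambda R\gamma)^{-1/2}$. Moreover $\Phi'$ is strictly monotone on each side of $b=1$, so it has at most two zeros. If $2I$ contains neither of them, then $\delta_I\gtr\kappa\ell$. Hence, with $O(1)$ exceptions,
\[
\beta_I\les(\Lambda R\gamma)^{-1/2}\min(z_I^{1/2},z_I^{-1/2}),\qquad z_I=\Lambda\kappa\ell^2 .
\]
Each dyadic range contains $O(1)$ of the numbers $z_I$. Indeed, on the intervals with $x\sim\eps$ the function $\kappa$ is essentially constant. On the others $\ell\sim x$, and $z_I\sim\Lambda x^{1/2}\cdot\kappa x^{3/2}$ grows at least like $x^{1/2}$. This proves \eqref{fam}.

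We claim next that
\begin{equation}\label{key}
\sum_I\la\delta_I\ra^{-3}\beta_I\les\la\theta\ra^{-2}(\Lambda d)^{-1/2}.
\end{equation}

\underline{Case 1:} intervals on which $|S'|\le|\theta|/2$. Here $\delta_I\ge|\theta|/2$. Since $\alpha\les(R\ell)^{-1/2}$,
\[
\sum\beta_I\les R^{-1/2}\sum\min\big(\ell^{1/2},\ell^{-1/2}(\Lambda|\theta|)^{-1}\big)\les(\Lambda R|\theta|)^{-1/2}.
\]
By \eqref{fam} and $R\gamma\gtr g$, this sum is also $\les(\Lambda g)^{-1/2}$. The two bounds give \eqref{key} for these intervals.

\underline{Case 2:} $S=S_+$ and $|\theta|\ge C_0$, with $C_0$ large; intervals not in Case~1 on which $\eta\le M/2$. By \eqref{sb}, $\eta\les e^{-c|\theta|}\min(R-1,B)$ on such an interval. As $B\le1+\eta$, this means that $\eta\les e^{-c|\theta|}\min(R-1,1)$. Lemma~\ref{geom} gives $\kappa_I\gtr\eta^{-1}$. Using $\eta\le x$ and $X\sim R-1$, we get
\[
\beta_I\les\alpha\sqrt{\frac\eta\Lambda}\les(\Lambda R)^{-1/2}\Big(\frac\eta{\min(R-1,1)}\Big)^{1/4}.
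\]
Since $\ell\sim\eta$, the sum is $\les e^{-c|\theta|/4}(\Lambda R)^{-1/2}$. This suffices, because $d\les R\la\theta\ra$.

\underline{Case 3:} all other intervals. On them $|\theta|\les\ash\gamma$. This follows from \eqref{g1}, unless $S=S_+$ and $\eta\le M/2$ on $I$; but then $\gamma_+\gtr1$ and $|\theta|\le C_0$. Together with $R\gamma\gtr g$ we obtain $R\gamma\gtr\la\theta\ra^4d$. Now \eqref{fam} completes the proof of \eqref{key}.

By \eqref{g0}, $D_I\les d+\min(\rho,x\gamma)$. So the second term in \eqref{boxb} is present only if $|t|\Lambda\les d$, or if $|\theta|\le1$ and $|t|\Lambda\les x\gamma$. By \eqref{key} and \eqref{sums}, the first range contributes $\les\sum_\theta\la\theta\ra^{-2}|t|^{-1}$. In the second range, group the intervals according to $x\sim2^j$. By \eqref{fam}, each group satisfies
\[
\sum\beta_I\les(x/R)^{1/2}(\Lambda x\gamma)^{-1/2}.
\]
By \eqref{sums} it contributes $\les(2^j/R)^{1/2}|t|^{-1}$. Summing over $2^j\les\rho$ finishes the proof.
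\end{proof}

Lemmas~\ref{edge}, \ref{top} and~\ref{reg} give \eqref{goal}. Thus (c) implies (a).

To see that (b) implies (c), suppose that $\Theta_+'(b)>0$ for some $b>1$. By \eqref{s2}, $\partial_b^2\sigma(y,b)$ tends to $+\infty$ as $y$ decreases to the turning point, and has a negative limit as $y\to\infty$. So it vanishes at some $y$. The geodesic which leaves $(y,0)$ inward with Clairaut constant $b$ returns to the same parallel at the angle $-2\partial_b\sigma(y,b)$. Varying $b$ thus produces a nonzero Jacobi field which vanishes at both endpoints, contrary to (b). The same argument applies to $\Theta_-$.

It remains to prove the following lemma, in which $\calS$ is any asymptotically conic surface.

\begin{lem}\label{nec}
Condition {\rm(a)} implies condition {\rm(b)}.
\end{lem}

\begin{proof}
We use the standard Gaussian beam construction, see Ralston~\cite{Ra} and Combescure-Robert~\cite{CR}, in the following form. Let $x$ be normal coordinates at $p\in\calS$, and let $\chi_0$ be a cut-off equal to $1$ near $p$. For $v\ne0$ and $a>0$ put
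\[
u_{v}=\chi_0(x)\exp\Big(\frac{iv\cdot x}\hbar-\frac{|x|^2}{2a\hbar}\Big).
\]
Let $j_1,j_2$ be the values at $s=1$ of the normal Jacobi fields along $s\mapsto\exp_p(2sv)$ with Cauchy data $(1,0)$ and $(0,1)$. Then
\begin{equation}\label{beam}
\lim_{\hbar\to0}\big|(e^{i\hbar\Delta_\calS}u_v)(\exp_p2v)\big|=\big|(1+2i/a)(j_1+2ij_2/a)\big|^{-1/2}.
\end{equation}
The pointwise statement is legitimate because the beam can be constructed to any order. The error is then $O(\hbar^N)$ in the graph norm of $\Delta_\calS$, and hence locally uniformly.

Since $\|u_v\|_1=(2\pi a+o(1))\hbar$, condition (a) bounds \eqref{beam} by $Ca$. At a conjugate point $j_2=0$, and \eqref{beam} is $\sim a^{1/2}$ as $a\to0$. So there are no conjugate points.

A critical point of $r$ gives a closed geodesic along which the curvature is the constant $-\ddot r/r$. If $\ddot r<0$ there, this geodesic has conjugate points. Suppose that $\ddot r=0$. Take $p$ on the geodesic, $v$ tangent to it with $2|v|$ equal to its length, and $a=1$. For each of $v,2v,\dots,Nv$ we have $j_1=j_2=1$, and the beam returns to $p$. Choose unimodular $c_k=c_k(\hbar)$ which align the phases at $p$, and let $f=\sum_{k\le N}c_ku_{kv}$. Then
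\[
|e^{i\hbar\Delta_\calS}f(p)|\to N/\sqrt5 .
\]
The functions $e^{ikv\cdot x/\hbar}$ are asymptotically orthogonal with respect to the weight $e^{-|x|^2/2\hbar}$. By Cauchy-Schwarz, $\|f\|_1\le(2\pi\sqrt N+o(1))\hbar$. For large $N$ this contradicts (a).

Thus every critical point of $r$ is a nondegenerate minimum. There is at least one, and between two of them there would be a maximum. So the neck is nondegenerate. This proves the lemma and Theorem~\ref{thm1}.
\end{proof}

\section{The proof of Theorem~\ref{thm2}}

\noindent We prove the positive part of (i), then its sharpness, and then (ii).

\begin{lem}
If $\calS$ has a nondegenerate neck, then \eqref{loss} holds with $s=\frac12$.
\end{lem}

\begin{proof}
Condition (c) was used only for \eqref{g2} with $S=S_+$ and $b>1$. By Lemma~\ref{phase}, this bound holds without (c) if $\eta\le c$ or $x\le c\eps$, with $c$ small. Call a term in the proof of Lemma~\ref{reg} {\em bad} if $S=S_+$ and $2I$ meets the interval $\{b\ge1+c,\ x\ge c\eps\}$. Outside this interval $\Phi'$ has at most three zeros, so \eqref{fam} remains valid for the terms which are not bad. Hence the part of the kernel without the bad terms is $O(|t|^{-1})$. This bound survives the application of $\la D_\theta\ra^{-1/2}$, which is convolution with an integrable function of $\theta$.

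For a bad term $\ell\sim b$, $x\sim\rho$, $X\sim R$, and $|S'|\les1$ by \eqref{sb}. The operator $\la D_\theta\ra^{-1/2}$ multiplies its amplitude by $\la\lambda b\ra^{-1/2}=O_\ell((\Lambda\ell)^{-1/2})$. We use the first version of Lemma~\ref{box}. The first terms in \eqref{boxb} are summed as before. In the second terms $D_I\les R\la\theta\ra$ and
\[
\la\delta_I\ra^{-3}\beta_I\les\la\theta\ra^{-3}(\rho R)^{-1/2}(\Lambda\ell)^{-1/2}\ell=\la\theta\ra^{-3}(\Lambda R)^{-1/2}(\ell/\rho)^{1/2}.
\]
Sum over $I$, then over $\Lambda$ by \eqref{sums}, and then over $\theta$.
\end{proof}

\begin{lem}
There is an asymptotically conic surface with a nondegenerate neck on which \eqref{loss} fails for all $s<\frac12$.
\end{lem}

\begin{proof}
Let $\omega(a)=(4-a)^{-1/2}\omega_0(a)$, where $\omega_0\ge0$ is smooth on $[2,4]$, vanishes on $[2,3]$, and is positive at $4$. The function
\[
h(r)=\int_r^4\frac{a\,\omega(a)\,da}{r\sqrt{a^2-r^2}}
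\]
is smooth and positive on $[2,4]$, as one sees by substituting $a=r+v(4-r)$. Choose $\calS$ with a nondegenerate neck of radius $1$, and with $dy/dr=h(r)$ for $y>0$, $2\le r\le4$. Let $p$ be a point with $y>0$ and $r=4$. A geodesic leaving $p$ inward with Clairaut constant $b\in(2,3)$ returns to $r=4$ after the angle
\[
2b\int_b^4\frac{h(r)\,dr}{\sqrt{r^2-b^2}}=\int_3^4\omega(a)\int_b^a\frac{2ab\,dr}{r\sqrt{(a^2-r^2)(r^2-b^2)}}\,da=\pi\int_3^4\omega(a)\,da .
\]
So this whole fan of geodesics meets at one point $q$. By the first variation formula they all have the same length.

Let $v_0\in T_p^*\calS$ point along a geodesic of the fan, with $2|v_0|$ equal to this length. In the coordinates $x=(y,\theta)$ centered at $p$, put
\[
f=\chi_0(x)\,\hbar^{-2}\int e^{ix\cdot v/\hbar}A(v)\,dv ,
\]
where $A\ge0$ is a bump function supported very close to $v_0$. Then $\|\la D_\theta\ra^sf\|_1\les\hbar^{-s}$ for $s\geq 0$.

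The operator $e^{i\hbar\Delta_\calS}$ is microlocally an elliptic Fourier integral operator, associated with the time one flow of the Hamiltonian $|v|^2$, see \cite[Chapters 10, 11]{Zw}. Consider the image of $T_p^*\calS$ under this flow, in normal coordinates at $q$. Rotating $v_0$ rotates the final momentum and leaves the endpoint at $q$. Stretching $v_0$ stretches the final momentum and moves the endpoint with nonzero speed. So the image is locally a graph $x=\nabla H(v)$. The critical points of $H$ form an arc, and the Hessian of $H$ has rank one there. Consequently
\[
e^{i\hbar\Delta_\calS}f(q)=\hbar^{-2}\int e^{-iH(v)/\hbar}A_1(v)\,dv+O(\hbar^{-1}),
\]
where $A_1$ is the transport of $A$ times a smooth nonvanishing factor. If the support of $A$ is small, the argument of $A_1$ is nearly constant. Stationary phase across the arc then gives $|e^{i\hbar\Delta_\calS}f(q)|\sim\hbar^{-3/2}$. Thus \eqref{loss} at $t=\hbar$ forces $s\ge\frac12$.
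\end{proof}

Finally we prove (ii). If $\calS$ is unimodal, Lemma~\ref{mode} gives $C(n)\les\la n\ra^N$. Summation in $n$ yields \eqref{loss} for $s>N+1$.

If $\calS$ is not unimodal, there are $\xi_1<\xi_*<\xi_2$ with $r(\xi_*)>\max(r(\xi_1),r(\xi_2))$. Consider the $n$-th mode on $[\xi_1,\xi_2]$ with Dirichlet conditions. Its lowest eigenvalue satisfies $E_n\le n^2(r(\xi_*)^{-2}+o(1))$. Near the endpoints $n^2r^{-2}-E_n\gtr n^2$ for large $|n|$. By Agmon's estimate~\cite{Ag}, the normalized ground state is $O(e^{-c|n|})$ in $H^1$ close to the endpoints. Cutting it off gives a function $f_n$ of angular momentum $n$ with
\[
\|f_n\|_2=1,\qquad\|f_n\|_1\les1,\qquad\|(\Delta_\calS+E_n)f_n\|_2\les e^{-c|n|}.
\]
By Duhamel's formula, $|\la e^{it\Delta_\calS}f_n,f_n\ra|\ge\frac12$ when $t$ is a small multiple of $e^{c|n|}$. Hence $C(n)\gtr e^{c|n|}$, and \eqref{loss} fails for every $s$. This proves Theorem~\ref{thm2}.

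\end{document}
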